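\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof that vertical Cantor sets contain badly approximable vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Bad(i,j)$ be the set of badly approximable vectors in $\R^2$ with weight $(i,j)$, and let $\mu$ be a power law measure on a vertical line that satisfies the necessary Diophantine condition. Nesharim proved that $\Bad(i,j)\cap\supp(\mu)$ contains supports of power law measures whose exponents are arbitrarily close to that of $\mu$. We give a short self-contained proof. It treats countably many weights at once, so it includes Schmidt's conjecture. The proof consists of one estimate for a cross product and a Cantor construction in which at most one child of each interval is forbidden.
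\end{abstract}

\section{Introduction}\label{intro}
Throughout, a \emph{weight} is a pair $(i,j)$ with
\[
i,j\geq0,\qquad i+j=1.
\]
We write $\N=\{1,2,\dots\}$ and $\|x\|=\operatorname{dist}(x,\Z)$, and $\BA$ is the set of $x\in\R$ with $\inf_{q\in\N}q\|qx\|>0$.

\begin{defn}[Weighted badly approximable vectors and numbers]
For a weight with $i,j>0$ put
\[
\Bad(i,j)=\Big\{(x,y)\in\R^2:\inf_{q\in\N}\max\{q^i\|qx\|,\,q^j\|qy\|\}>0\Big\},
\]
and put $\Bad(1,0)=\BA\times\R$, $\Bad(0,1)=\R\times\BA$. For $0<i\leq1$ put
\[
\Bad(i)=\Big\{x\in\R:\inf_{q\in\N}q^{1/i}\|qx\|>0\Big\},
\]
and put $\Bad(0)=\R$.
\end{defn}

Schmidt conjectured that any two of the sets $\Bad(i,j)$ have a common point. Badziahin, Pollington and Velani \cite{BPV} found such points by searching in a vertical segment
\[
\Theta=\{\theta\}\times[0,1].
\]
They also observed that $\Theta$ can meet $\Bad(i,j)$ only if $\theta\in\Bad(i)$. Nesharim \cite{N} carried their method over to fractal subsets of $\Theta$ of the following kind.

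\begin{defn}[Power law]
A Borel measure $\mu$ satisfies a \emph{power law with exponent} $\beta>0$ if, for some $b_1,b_2>0$,
\begin{equation}\label{power}
b_1r^\beta\leq\mu(B(x,r))\leq b_2r^\beta\qquad(x\in\supp(\mu),\ 0<r<1).
\end{equation}
\end{defn}

The main theorem of \cite{N}, which is Theorem 6 there, is the case of a constant sequence of weights in the next statement.

\begin{thm}\label{main}
Let $(i_s,j_s)$, $s\in\N$, be weights, and assume $\theta\in\Bad(i_s)$ for every $s$. Let $\mu$ be a probability measure on $\Theta$ satisfying a power law with exponent $\beta$, and let $\CC=\supp(\mu)$. Given $\beta'<\beta$, one can find a probability measure $\nu$ which satisfies a power law with exponent greater than $\beta'$ and has
\[
\supp(\nu)\subseteq\CC\cap\bigcap_{s\in\N}\Bad(i_s,j_s).
\]
Consequently the set on the right has Hausdorff dimension $\beta$.
\end{thm}

Our contribution is the proof. The statement for a sequence of weights can also be derived from the absolute winning property proved by Nesharim and Weiss in \cite[Appendix B]{N}.

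The proof in \cite{N} quotes four propositions of \cite{BPV} on configurations of rational lines, counts the intervals that these lines remove, and then extracts a regular tree from the surviving intervals. The simplest earlier route known to us is that of An \cite{An}. He attaches a line to each rational point by the pigeonhole principle and sorts the points by two parameters. He shows that nearby points of one class have the same line, with separate arguments in two ranges of the parameters. Many classes act at each scale, so he then needs a recursive count of survivors and K\"onig's lemma. This last stage can be replaced by the potential game of \cite{FSU}, as Nesharim and Simmons \cite{NS} did in the plane. The far-reaching results of Beresnevich, Nesharim and Yang \cite{BNY} on vectors in $\R^d$, of Wu \cite{Wu} on matrices, and of Datta and Shao \cite{DS} on manifolds and affine subspaces rely on quantitative nondivergence and on the Cantor potential game.

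We make two simplifications. First, we look at the \emph{earliest} time at which either the lattice of $(\theta,y)$ or its dual has a short vector. The arithmetic then reduces to a single estimate, Lemma~\ref{root}, which is the same for points and for lines. It needs no pigeonhole argument, no transference principle and no counting. Second, we use classes so coarse that each can be given an arithmetic progression of scales of its own. Only one class then acts at each scale, and the Cantor set can be built level by level, with no pruning of trees and no potential function. The only result quoted in the proof of Theorem~\ref{main} is the dimension of the support of a power law measure.

Several ingredients are borrowed. The lattices are those of Dani's correspondence \cite{Dani}, in Kleinbock's weighted form \cite{Kl}. Sorting lines by the size of the coefficient of $y$, and intersecting two of them to obtain an earlier obstruction, are ideas of \cite{BPV} and \cite{An}; the closest relative of Lemma~\ref{root} is \cite[Lemma 4.2]{An}. Playing a lattice against its dual through exterior products is familiar from nondivergence arguments such as those of \cite{EMM}. Sharing scales among arithmetic progressions is Schmidt's device for intersecting countably many winning sets \cite{S}. Here it is used already for a single weight. The Cantor construction is the usual one, as in \cite{KW,KTV}.

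\medskip
Section~\ref{secMain} states a covering result, Theorem~\ref{cover}, and derives Theorem~\ref{main} from it. Section~\ref{secConc} records the consequences for Schmidt's conjecture, and Section~\ref{secProof} proves the covering result. The appendices contain a routine measure estimate and a direct deduction of the absolute winning property.

\section{Main Theorem}\label{secMain}
Let $\theta$ and the weights be as in Theorem~\ref{main}. The set to be avoided is
\[
X=\{y\in\R:(\theta,y)\notin\Bad(i_s,j_s)\text{ for some }s\in\N\}.
\]

\begin{thm}\label{cover}
For every $R>1$ there are sets $X_n\subseteq\R$, $n\in\N$, whose union contains $X$, such that
\begin{equation}\label{gap}
y,y'\in X_n,\quad|y-y'|\leq R^{-n}\qquad\Longrightarrow\qquad|y-y'|\leq R^{-n-1}.
\end{equation}
\end{thm}

In other words, an interval of length $R^{-n}$ can be cleared of $X_n$ by deleting one interval of length $R^{-n-1}$. The measure $\nu$ will come from the following well-known fact, which is verified in Appendix~\ref{appMeasure}.

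\begin{lem}\label{measure}
Let $R>1$ and let $N\geq2$ be an integer. For $n\in\N$ let $\TT_n$ be a family of closed intervals of length $R^{-n}$, any two at distance at least $2R^{-n}$. Assume that $\#\TT_n=N^{n-1}$ and that each member of $\TT_n$ contains exactly $N$ members of $\TT_{n+1}$. Then $\bigcap_n\bigcup_{I\in\TT_n}I$ is the support of a probability measure satisfying a power law with exponent $\log N/\log R$.
\end{lem}

\begin{proof}[Deduction of Theorem~\ref{main} from Theorem~\ref{cover}]
Identify $\Theta$ with $[0,1]$, and put
\[
N=\left\lceil\frac{b_1}{b_2}\left(\frac R{12}\right)^\beta\right\rceil-1.
\]
Fix $R\geq4$ so large that $N\geq2$ and $\log N/\log R>\beta'$. Let $\TT_1$ consist of one closed interval of length $R^{-1}$ centered in $\CC$.

Suppose $I\in\TT_n$ has center $x\in\CC$. Take a maximal subset $F$ of $\CC\cap B(x,R^{-n}/4)$ whose points are at least $3R^{-n-1}$ apart. The balls of radius $3R^{-n-1}$ around the points of $F$ cover $\CC\cap B(x,R^{-n}/4)$, so \eqref{power} gives
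\[
\#F\cdot b_2(3R^{-n-1})^\beta\geq b_1(R^{-n}/4)^\beta,
\]
that is, $\#F\geq N+1$. The closed intervals of length $R^{-n-1}$ centered at the points of $F$ lie in $I$ and are at least $2R^{-n-1}$ apart. By \eqref{gap}, at most one of them meets $X_n$. Put $N$ of them which miss $X_n$ into $\TT_{n+1}$, and do this for every $I\in\TT_n$.

The limit set of these families misses every $X_n$, hence misses $X$. It lies in $\CC$ because $\CC$ is closed. Lemma~\ref{measure} now provides $\nu$. Finally, the support of a measure on $[0,1]$ satisfying a power law has Hausdorff dimension equal to the exponent \cite[Theorem 5.7]{Mattila}. Hence $\beta'<\dim(\CC\setminus X)\leq\dim\CC=\beta$ for every $\beta'<\beta$.
\end{proof}

\section{Conclusions}\label{secConc}
Theorem~\ref{main} contains the nonemptiness statement of \cite[Theorem 7]{N} and the dimension statement of \cite[Appendix B]{N}. It also gives Schmidt's conjecture in the following strong form, which was proved in \cite{BPV} when $\liminf_s\min\{i_s,j_s\}>0$, and in \cite{An} in general.

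\begin{cor}
For every $\theta\in\BA$ and every sequence of weights $(i_s,j_s)$,
\[
\dim\Big(\Theta\cap\bigcap_{s\in\N}\Bad(i_s,j_s)\Big)=1.
\]
\end{cor}
\begin{proof}
We have $\BA\subseteq\Bad(i)$ for all $i\in[0,1]$, so Theorem~\ref{main} applies to the length measure on $\Theta$.
\end{proof}

\section{Proof Of Theorem \ref{cover}}\label{secProof}
We first work with a single weight $(i,j)$ such that $j>0$ and $\theta\in\Bad(i)$. Let $\delta$ be any number with
\begin{equation}\label{delta}
0<\delta\leq2^{-10/j},\qquad\text{and}\qquad\delta<\inf_{q\in\N}q^{1/i}\|q\theta\|\quad\text{if }i>0.
\end{equation}
For $y,t\in\R$ define two linear maps of $\R^3$ by
\begin{align*}
g^+_{y,t}(p,r,q)&=\big(e^{it}(p-q\theta),\ e^{jt}(r-qy),\ e^{-t}q\big),\\
g^-_{y,t}(A,B,C)&=\big(e^{-it}A,\ e^{-jt}B,\ e^{t}(A\theta+By+C)\big).
\end{align*}
They have determinant $1$, and each is the inverse transpose of the other. Therefore
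\begin{equation}\label{cross}
g^\pm_{y,t}a\times g^\pm_{y,t}a'=g^\mp_{y,t}(a\times a')\qquad(a,a'\in\R^3).
\end{equation}
In each map exactly one coordinate involves $y$. We call it the \emph{moving} coordinate, and we call the other one of the last two coordinates the \emph{slope}. Thus the slope is $e^{-t}q$ or $e^{-jt}B$, and \emph{changing the sign exchanges the positions of the slope and the moving coordinate}.

Write $|\cdot|_\infty$ for the maximum norm. Call $y$ \emph{exceptional} if
\begin{equation}\label{short}
|g^\sigma_{y,t}a|_\infty\leq\delta\qquad\text{for some }t\geq0,\ \sigma\in\{+,-\},\ a\in\Z^3\setminus\{0\}.
\end{equation}

\begin{lem}\label{basic}
If $(\theta,y)\notin\Bad(i,j)$, then $y$ is exceptional. Moreover, the vector $g^\sigma_{y,t}a$ in \eqref{short} always has nonzero slope.
\end{lem}
\begin{proof}
Suppose $y$ is not exceptional. Given $q\in\N$, let $e^t=q/\delta$ and let $p,r$ be integers nearest to $q\theta,qy$. If $i>0$, the inequality $|g^+_{y,t}(p,r,q)|_\infty>\delta$ gives $\max\{q^i\|q\theta\|,q^j\|qy\|\}>\delta^2$. If $i=0$, the inequality $|g^-_{y,t}(0,q,-r)|_\infty>\delta$ gives $q\|qy\|>\delta^2$. So $(\theta,y)\in\Bad(i,j)$.

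Now suppose the slope in \eqref{short} is zero. For $\sigma=+$ this means $q=0$, and then $|p|,|r|<1$, contrary to $a\neq0$. For $\sigma=-$ it means $B=0$, and then $|A|\leq\delta e^{it}$ and $|A\theta+C|\leq\delta e^{-t}$. As $a\neq0$, this forces $A\neq0$, hence $i>0$ and $|A|^{1/i}\|A\theta\|\leq\delta$, contrary to \eqref{delta}.
\end{proof}

For each exceptional $y$, let $t$ be the \emph{least} time for which \eqref{short} holds, and fix corresponding $\sigma$ and $a$. The least time exists because only finitely many $a$ can occur while $t$ is bounded. Write the absolute value of the slope of $g^\sigma_{y,t}a$ as $e^{-k}$. Since $q$, respectively $B$, is a nonzero integer,
\begin{equation}\label{k}
\log(1/\delta)\leq k\leq t.
\end{equation}
Define the \emph{root} $z$ and the \emph{radius} $\rho$ of $y$ by
\begin{equation}\label{rho}
z=\begin{cases}r/q,&\sigma=+,\\-(A\theta+C)/B,&\sigma=-,\end{cases}
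\qquad\qquad\rho=\delta e^{k-(1+j)t}.
\end{equation}
For either sign and every $x\in\R$,
\begin{equation}\label{moving}
\text{the moving coordinate of }g^\sigma_{x,t}a\text{ has absolute value }\delta|x-z|/\rho.
\end{equation}
Taking $x=y$ shows that $|y-z|\leq\rho$. The data attached to a second exceptional point $y'$ will carry primes.

\begin{lem}[Close data give equal roots]\label{root}
Let $y,y'$ be exceptional, with $\sigma=\sigma'$ and $k\leq k'$. If
\[
|t-t'|\leq jk/5\qquad\text{and}\qquad|y-z'|\leq e^{jk/5}\rho',
\]
then $z=z'$.
\end{lem}
\begin{proof}
Put $D=e^{jk/5}$, $u=g^\sigma_{y,t}a$ and $v=g^\sigma_{y,t}a'$. We obtain $v$ from $g^\sigma_{y',t'}a'$ in two steps. Replacing $y'$ by $y$ changes only the moving coordinate, whose absolute value becomes at most $D\delta$ by \eqref{moving}. Replacing $t'$ by $t$ then multiplies each coordinate by at most $D$. Hence
\[
|u|_\infty\leq\delta,\quad|\text{slope of }u|=e^{-k},\qquad
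|v|_\infty\leq D^2\delta,\quad|\text{slope of }v|\leq D^2e^{-k}.
\]
By \eqref{cross}, $u\times v=g^{-\sigma}_{y,t}(a\times a')$. The moving coordinate of this vector is at most $2D^2\delta^2$ in absolute value. It occupies the position of the slopes of $u$ and $v$, so each of the other two coordinates is a $2\times2$ minor involving these slopes, and is at most $2D^2\delta e^{-k}$ in absolute value.

Now go back from time $t$ to time $t-k/2$. The moving coordinate is multiplied by at most $e^{-jk/2}$, and the other two by at most $e^{k/2}$. As $j\leq1$ and $\delta<1$, we get
\[
\big|g^{-\sigma}_{y,\,t-k/2}(a\times a')\big|_\infty\leq2D^2\delta e^{-jk/2}=2\delta e^{-jk/10}\leq\delta,
\]
where the last step uses \eqref{delta} and \eqref{k}. By \eqref{k} we have $0\leq t-k/2<t$, so the minimality of $t$ forces $a\times a'=0$. Thus $a$ and $a'$ are proportional, and $z=z'$.
\end{proof}

Lemma~\ref{root} tolerates errors proportional to $k$. This will let us treat all $k$ between $m^3$ and $(m+1)^3$ as one class, and attend to that class only once in every $O(m^2)$ scales. Since $\sum m^{-2}$ converges, there is room to give every class its own scales. The following explicit choice is a variant of Elias's prefix code for the integers \cite{Elias}.

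\begin{lem}\label{prog}
There are pairwise disjoint two-sided arithmetic progressions $P_{\ell,m}\subseteq\Z$, $\ell,m\in\N$, such that $P_{\ell,m}$ has difference at most $2^{\ell+2}m^2$.
\end{lem}
\begin{proof}
For $2^h\leq m<2^{h+1}$ let $P_m=2^h(2m+1)+2^{2h+1}\Z$, which has difference at most $2m^2$. An element of $P_m$ determines $h$, as its $2$-adic valuation. It then determines $m$ modulo $2^h$, and hence $m$. So the $P_m$ are disjoint, and we take $P_{\ell,m}=2^\ell(2P_m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
A weight with $j_s=0$ contributes nothing to $X$, since then $\theta\in\BA$. For every other $s$ we do the following, with $(i,j)=(i_s,j_s)$. Put $M=4^{s+2}\log(2R)$, and choose $\delta=\delta_s$ satisfying \eqref{delta} and so small that
\begin{equation}\label{small}
(M+7)k^{2/3}\leq jk/5\qquad\text{for all }k\geq\log(1/\delta).
\end{equation}
Given an exceptional $y$, let $m=\lfloor k^{1/3}\rfloor\geq1$, and let $\ell=2s$ if $\sigma=+$ and $\ell=2s+1$ if $\sigma=-$. \emph{Put $y$ into $X_n$, where $n$ is the largest element of $P_{\ell,m}$ with $2\rho\leq R^{-n-1}$.}

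If $d\leq2^{2s+3}m^2$ is the difference of $P_{\ell,m}$, the maximality of $n$ gives $R^{-n}<2R^{d+1}\rho\leq(2R)^{2d}\rho$. Thus
\begin{equation}\label{scale}
2\rho\leq R^{-n-1}<R^{-n}\leq e^{Mm^2}\rho.
\end{equation}
Here $\rho\leq e^{-jk}$ by \eqref{k} and \eqref{rho}, and $Mm^2\leq jk/5$ by \eqref{small}. So $R^{-n}<1$, that is, $n\in\N$. By Lemma~\ref{basic}, the sets $X_n$ obtained from all $s$ cover $X$.

To verify \eqref{gap}, let $y,y'\in X_n$ with $|y-y'|\leq R^{-n}$. Since the progressions are disjoint, both points entered $X_n$ with the same $s$, $\sigma$ and $m$. We may assume $k\leq k'$. Then $k'-k\leq(m+1)^3-m^3\leq7m^2$, and \eqref{scale} for the two points gives $|\log(\rho/\rho')|\leq Mm^2$. By \eqref{rho},
\[
|t-t'|\leq|k-k'|+|\log(\rho/\rho')|\leq(M+7)m^2.
\]
Using \eqref{scale} for $y'$ once more,
\[
|y-z'|\leq R^{-n}+\rho'\leq\big(e^{Mm^2}+1\big)\rho'\leq e^{(M+7)m^2}\rho'.
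\]
By \eqref{small} we have $(M+7)m^2\leq jk/5$, so Lemma~\ref{root} gives $z=z'$. Therefore
\[
|y-y'|\leq\rho+\rho'\leq R^{-n-1}.\qedhere
\]
\end{proof}

\appendix

\section{The Uniform Measure On The Cantor Set}\label{appMeasure}
\begin{proof}[Proof of Lemma~\ref{measure}]
Starting from the interval of $\TT_1$, repeatedly choose one of the $N$ children uniformly and independently, and let $\nu$ be the distribution of the limit point. Each member of $\TT_n$ has measure $N^{1-n}$, and $\supp(\nu)$ is the limit set. Let $x\in\supp(\nu)$ and $0<r<1$, and choose $n\in\N$ with $R^{-n}<r\leq R^{1-n}$. The ball $B(x,r)$ contains a member of $\TT_n$. If $n\geq2$, it meets only one member of $\TT_{n-1}$. With $\gamma=\log N/\log R$ we obtain
\[
r^\gamma\leq N^{1-n}\leq\nu(B(x,r))\leq N^{2-n}\leq N^2r^\gamma,
\]
the third inequality being trivial for $n=1$.
\end{proof}

\section{The Absolute Winning Property}\label{appGame}
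This appendix is not needed for Theorem~\ref{main}. In McMullen's absolute game \cite{Mc}, Bob picks $0<\lambda<1/3$ and a compact interval $B_0$ of length $|B_0|>0$. At turn $l=0,1,\dots$, Alice deletes a closed interval of length at most $\lambda|B_l|$, and Bob picks a closed interval $B_{l+1}$ of length at least $\lambda|B_l|$ in what remains of $B_l$. A set is \emph{absolute winning} if Alice can always make $\bigcap_lB_l$ meet it.

\begin{cor}[{Nesharim--Weiss \cite[Appendix B]{N}}]
The set $\R\setminus X$ is absolute winning.
\end{cor}
\begin{proof}
Apply Theorem~\ref{cover} with $R>\max\{\lambda^{-2},|B_0|^{-1}\}$. For $n\in\N$, consider the first turn at which $|B_l|\leq R^{-n}$. At that turn $|B_l|>\lambda R^{-n}>R^{-n-1}$, so different $n$ have different turns. By \eqref{gap}, the set $B_l\cap X_n$ lies in a closed interval of length $R^{-n-1}<\lambda|B_l|$, and Alice deletes this interval. At all other turns she deletes an interval around the midpoint of $B_l$. Then $|B_l|\to0$, so every $n$ gets its turn, and the limit point belongs to no $X_n$.
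\end{proof}

\end{document}
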